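\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\tO}{\widetilde{\mathbb O}}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title{Power maps on compact Lie groups and centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains showed that the eigenvalues of the $p$th power of a random unitary,
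orthogonal or symplectic matrix are distributed like those of a product of
smaller classical groups, and found two obstacles to such a result for
other groups. We prove a power-map theorem for every compact Lie group,
every connected component and every $p$. The smaller group is replaced by
an explicit centralizer in the complexification, which need not be
reductive. For simply connected simple groups, we also determine exactly
when a compact subgroup suffices.
\end{abstract}

In \cite{Rains03}, extending \cite{Rains97}, Rains proved that
\begin{equation}\label{eq:rains}
U(n)^p\sim\bigoplus_{0\le i<p}U\Bigl(\Bigl\lceil\frac{n-i}{p}\Bigr\rceil\Bigr),
\end{equation}
where $\sim$ is equality of eigenvalue distributions under Haar measure,
and gave analogues for the orthogonal and symplectic groups. For a general
group $G$, he wrote the density of $G^p$ as a sum over a subgroup of the
Weyl group. He identified this with the density of a smaller group under
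two conditions: the subgroup must be the Weyl group of the integral roots,
and a certain vector must be its Weyl vector. The first fails for $SU(n)$
when $1<p\mid n$, and the second for $E_8$ when $p=2,3,4,5,8$.

Here we remove both conditions. A distribution on conjugacy classes is
determined by the means of the characters $\chi_V$. So \eqref{eq:rains} says
that $\int\chi_V(g^p)\,dg=\dim V^L$ for every representation $V$, where $L$
is the centralizer of a diagonal matrix. In this form the result holds in
general, once non-semisimple elements are allowed. Write $\g$ for the
complexified Lie algebra, $\g^x$ for the subalgebra fixed by $x$, and $V^\h$
for the vectors killed by $\h$. We show (Theorem \ref{thm:conn}) that
{\it for every connected compact Lie group $G$ and every $p\ge1$ there is an
$x\in G_\C$ such that}
\begin{equation}\label{eq:main}
\int_G\chi_V(zg^p)\,dg=\dim V^{\g^x}\qquad\text{\it for all }V.
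\end{equation}
Here $z$ is the central element that acts by $1$ on orthogonal and by $-1$
on symplectic irreducible representations. For example, for fifth powers in
$E_8$ we have $z=1$, and $x$ is a unipotent element of type $A_4+A_3$.
More generally (Theorem \ref{thm:all}), {\it for every component $C$ of
every compact Lie group $G$ and every $p\ge1$, there are an automorphism
$\sigma$ of $\g$ and an element $y\in G_\C$ normalizing $\g^\sigma$ such
that}
\begin{equation}\label{eq:all}
\int_C\chi_V(g^p)\,dg=\tr\bigl(y\mid V^{\g^\sigma}\bigr)
\qquad\text{\it for all }V.
\end{equation}
The passage to the complexification is necessary: Theorem \ref{thm:sharp}
lists the simply connected simple $G$ and the $p$ for which no closed
subgroup of $G$ gives the right distribution.

Some parts of this picture were known. For $p=2$, the left side of
\eqref{eq:main} detects self-duality, and the identity amounts to known
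descriptions of functions on spherical conjugacy classes
\cite{McG1,AHV,Cos}. The idea of computing such functions from the maximal
ideal of infinitesimal character $\rho/2$ is McGovern's \cite{McG1}.
Nonnegativity of the left side also follows from the existence of bases of
invariant tensors that rotation permutes up to sign \cite{Wes,FK}. The
integral root system of $\rho/p$ is studied in \cite{NPP}, and is linked to
nilpotent orbits through quantum groups in \cite{BNPP}. Functions on covers
of nilpotent orbits of $SL_n$ are studied in \cite{GLS}. We know of no
earlier statement of \eqref{eq:main} or \eqref{eq:all} in general. Our proof
reduces to a short list of basic cases, type by type. Its main inputs are
the tables of \cite{Rains03} and the quantization of nilpotent orbits
developed in \cite{Losev,LMBM,MBM}.

\section{Congruence sums}

Let $G$ be a connected compact Lie group with maximal torus $T$, character
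lattice $\Lambda$, roots $\Phi$, root lattice $Q$, Weyl group $W$ and Weyl
vector $\rho$. Let $2\rho^\vee$ be the sum of the positive coroots. Haar
measures have mass $1$, and representations of groups are finite-dimensional
and complex. The weight space $V_\mu$ is zero if $\mu\notin\Lambda$. We
define $z\in T$ as the element acting on each $V_\mu$ by
$(-1)^{\langle\mu,2\rho^\vee\rangle}$; it is central. A {\it Levi subgroup}
is the centralizer of a torus.

For $\lambda\in\R\Lambda$, put
\[
W[\lambda]=\{w\in W:\lambda-w\lambda\in\Lambda\},\qquad
\Phi_\lambda=\{\alpha\in\Phi:\langle\lambda,\alpha^\vee\rangle\in\Z\},
\]
and let $W_\lambda$ be the Weyl group of $\Phi_\lambda$. The map
$w\mapsto\lambda-w\lambda$ is a homomorphism $W[\lambda]\to\Lambda/Q$ with
kernel $W_\lambda$ \cite[Theorem 2.1]{Rains03}. We call its image
$\Omega_\lambda$; note that $p\,\Omega_{\rho/p}=0$. The group $W[\lambda]$
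preserves $\Phi_\lambda$, so each of its elements multiplies
$\prod_{\alpha\in\Phi_\lambda^+}\alpha$ by a sign $\epsilon(w)$. Define
\[
N_\lambda(V)=\sum_{w\in W[\lambda]}\epsilon(w)\dim V_{\lambda-w\lambda}.
\]
This depends only on the $W$-orbit of $\lambda$. Apart from the treatment of
signs, the next lemma is the density formula of \cite[Section 3]{Rains03}.

\begin{lem}\label{lem:sum}
We have $N_\lambda(V)=\sum_{w\in W}\sgn(w)\tr(z\mid V_{\lambda-w\lambda})$.
In particular,
\[
\int_G\chi_V(zg^p)\,dg=N_{\rho/p}(V).
\]
\end{lem}

\begin{proof}
Let $a(\beta)=\lfloor\langle\lambda,\beta^\vee\rangle\rfloor$. For
$w\in W[\lambda]$ we have
$\langle\lambda-w\lambda,\alpha^\vee\rangle=a(\alpha)-a(w^{-1}\alpha)$.
Summing over $\alpha>0$ gives
\[
\langle\lambda-w\lambda,2\rho^\vee\rangle
=\sum_{\beta>0,\ w\beta<0}\bigl(a(\beta)-a(-\beta)\bigr).
\]
A term is even exactly when $\beta\in\Phi_\lambda$. Hence $z$ acts on
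$V_{\lambda-w\lambda}$ by $\sgn(w)\epsilon(w)$, which is the first claim. By
Weyl's integration formula, the integral equals
\[
\frac1{|W|}\sum_{u,v\in W}\sgn(uv)\tr\bigl(z\mid V_{(u\rho-v\rho)/p}\bigr),
\]
and the summand depends only on $u^{-1}v$.
\end{proof}

We say that $x\in G_\C$ {\it realizes} $\lambda$ if
$N_\lambda(V)=\dim V^{\g^x}$ for all $V$. Thus $1$ realizes $\rho$, and our
aim is to realize $\rho/p$. We say that $x$ is {\it of Levi type} if
$\g^x=\fl^u$ for some Levi subgroup $L$ and unipotent $u\in L_\C$.

\begin{lem}\label{lem:red}
Let $M\supset T$ be a closed connected subgroup whose Weyl group contains
$W[\lambda]$. Write the simply connected cover of its derived group as
$M_1\times\dots\times M_k$, and suppose that $x_i$ realizes the restriction
of $\lambda$ to $M_i$. Then $x=sx_1\cdots x_k$ realizes $\lambda$ in each of
the following cases:
\begin{itemize}
\item[(a)] $M$ is a Levi subgroup and $s$ is generic in its connected center;
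\item[(b)] $\fm=\g^s$ with $s\in T$, and every $x_i$ is unipotent.
\end{itemize}
In case (a), if every $x_i$ is of Levi type, then so is $x$.
\end{lem}

\begin{proof}
The reflections in $\Phi_\lambda$ lie in $W[\lambda]$, so $\Phi_\lambda$
consists of roots of $M$, and $N_\lambda$ is the same for $M$ as for $G$.
Let $\fz$ be the center of $\fm$. For $w$ in the Weyl group of $M$, the
vector $\lambda-w\lambda$ vanishes on $\fz$. So $V_{\lambda-w\lambda}$ is
the corresponding weight space of $V^\fz$ for $\prod M_i$, both being zero
if $\lambda-w\lambda\notin\Lambda$. The sum $N_\lambda$ for $\prod M_i$ is
multiplicative on outer tensor products, whence
\[
N_\lambda(V)=\dim V^\h,\qquad \h=\fz\oplus\bigoplus_i\fm_i^{x_i}=\fm^x.
\]
In case (a), $\fz$ has no zero weight on $\g/\fm$, so for generic $s$ the
operator $\Ad x$ has no eigenvalue $1$ there, and $\g^x=\fm^x$. In case (b)
this equality follows from the Jordan decomposition. The last claim is clear
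from the form of $\h$.
\end{proof}

\section{Nilpotent orbits}

In this section $G$ is simply connected. Let $e\in\g$ be nilpotent, with
orbit $\OO$ and centralizer $Z(e)$ in $G_\C$. The universal cover of $\OO$
is $\tO=G_\C/Z(e)^\circ$, and $\pi_1(\OO)=Z(e)/Z(e)^\circ$. Writing
$\g^e=\g^{\exp e}$, we have
\begin{equation}\label{eq:frob}
(V\otimes\C[\tO])^G=V^{\g^e}.
\end{equation}
A {\it quantization} of a graded Poisson algebra is a filtered algebra
together with a Poisson isomorphism from its associated graded algebra to
the given one. We use three results on quantizations; see also
\cite[Section 2]{MBM} for a summary of the general theory.

\begin{itemize}
\item[(Q1)] On any quantization $\A$ of $\C[\OO]$ or $\C[\tO]$, the action
of $G_\C$ lifts, and there is a unique quantum comoment map $U(\g)\to\A$.
This makes $\A$ a Harish-Chandra bimodule with an infinitesimal character.
There is a {\it canonical} quantization, and for it the kernel of
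$U(\g)\to\A$ is a maximal ideal, with associated variety $\overline\OO$
\cite{Losev,LMBM,MBM}.
\item[(Q2)] If $\OO$ is rigid, then $\C[\OO]$ has only one quantization up
to isomorphism; let $\gamma(\OO)$ be its infinitesimal character. If $\OO$
is birationally induced from a rigid orbit $\OO'$ of a Levi subalgebra with
center $\fz$, then every quantization of $\C[\OO]$ has infinitesimal
character in $\gamma(\OO')+\fz^*$ \cite{Losev}, \cite[Chapters 7--8]{LMBM}.
\item[(Q3)] The orbits in Table 1 of Section \ref{sec:tables} are rigid, and
$\gamma(\OO)$ is the vector $\lambda$ listed there
\cite[Chapter 8 and Table D.1]{LMBM}. These values rest on
\cite{McG2,Premet}.
\end{itemize}

We also need two standard facts \cite{BG,Jan1,Jan2}. Let $M(\mu)$ and
$L(\mu)$ be the Verma module and the simple module of highest weight
$\mu-\rho$. Let $\lambda\in\R\Lambda$ be dominant and regular, and let
$\mathcal L(E)$ be the $G$-finite part of $\Hom_\C(M(\lambda),E)$.

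\begin{itemize}
\item[(B1)] The functor $\mathcal L$ is an equivalence from the modules in
the BGG category with weights in $\lambda+\Lambda$ to the Harish-Chandra
bimodules with right infinitesimal character $\lambda$, and it preserves
left annihilators. The module $M(\lambda)$ is the projective cover of
$L(\lambda)$, which is a composition factor of no other Verma module.
\item[(B2)] For $\mu\in W\lambda$, the annihilator of $L(\mu)$ is maximal if
and only if $\mu$ is positive on the coroots of $\Phi_\mu^+$. In that case
$\ch L(\mu)=\sum_{w\in W_\mu}\sgn(w)\ch M(w\mu)$.
\end{itemize}

\begin{lem}\label{lem:crit}
Let $\lambda\in\R\Lambda$ be regular, and suppose that
\begin{itemize}
\item[(i)] the center of $G$ maps onto $\pi_1(\OO)$, and
$|\Omega_\lambda|\le|\pi_1(\OO)|$;
\item[(ii)] the canonical quantization $\A$ of $\C[\tO]$ has infinitesimal
character $\lambda$.
\end{itemize}
Then $\exp e$ realizes $\lambda$.
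\end{lem}

\begin{proof}
Take $\lambda$ dominant, and let $I$ be the maximal ideal of (Q1). Under the
center of $G$ we have $\A=\bigoplus\A_\chi$, with $\chi$ running over the
characters of $\pi_1(\OO)$. The cover $\tO\to\OO$ is Galois with abelian
group, so each $\A_\chi$ has multiplicity one along $\overline\OO$. Every
composition factor of $\A_\chi$ has annihilator $I$, and hence associated
variety $\overline\OO$. Therefore $\A_\chi$ is simple.

By (B1) and (B2), $\A_\chi\cong\mathcal L(L(c\lambda))$ for some
$c\in W[\lambda]$ preserving $\Phi_\lambda^+$. Such elements $c$ have
$\epsilon(c)=1$ and form a set of coset representatives for
$W[\lambda]/W_\lambda$. Different $\chi$ give different $c$, so by (i) each
$c$ occurs exactly once. Again by (B1) and (B2),
\[
\dim(V\otimes\A_\chi)^G=\dim\Hom_\g(M(\lambda),V\otimes L(c\lambda))
=\sum_{w\in W_\lambda}\sgn(w)\dim V_{\lambda-wc\lambda}.
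\]
The sum of these over $\chi$ is $N_\lambda(V)$. Since $\A\cong\C[\tO]$ as a
$G$-module, \eqref{eq:frob} finishes the proof.
\end{proof}

\begin{thm}\label{thm:basic}
In each row of Tables 1 and 2, the vector $\lambda$ is realized by $\exp e$
with $e\in\OO$.
\end{thm}

\begin{proof}
We first check (i). The groups $\pi_1(\OO)$ are given in
\cite[6.1 and 8.4]{CM}. In every row the centralizer of $e$ in the adjoint
group is connected, so the center maps onto $\pi_1(\OO)$. The inequality is
automatic if this map is bijective, and for $SU(n)$, $E_6$ and $E_7$ it
follows from $p\,\Omega_{\rho/p}=0$. For the orbits $(2^{2j},1^3)$,
$(3,2^{2j},1^3)$ and $(2^2,1^5)$, the vector $\lambda$ has unequal numbers
of coordinates in $\Z$ and in $\frac12+\Z$. So $\lambda-w\lambda$ has
integer coordinates for all $w\in W[\lambda]$, which gives the bound. For
$(2^{2j})$, the $w$ with this property form $W_\lambda$, so
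$|\Omega_\lambda|\le2$.

Let $\gamma$ be the infinitesimal character of $\A$. The summand $\A_1$ for
the trivial character is a quantization of $\C[\OO]$. In Table 1, (Q2) and
(Q3) therefore give $\gamma=\lambda$, which is (ii).

In Table 2, the orbit $(p^m)$ is birationally induced from the zero orbit of
the Levi subalgebra with $p$ blocks of size $m$. Each other partition comes
from the listed $\OO'$ by adding $2$ to the first $k$ parts. No collapse is
needed, so $\OO$ is birationally induced from the orbit $0\times\OO'$ of a
Levi subalgebra $\mathfrak{gl}(k)\times\mathfrak{so}(N-2k)$. Thus (Q2)
determines $\gamma$ up to a vector in $\fz^*$, which we now find.

Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$. Then $\g^e$ is the
sum of a part of positive $h$-weight and a semisimple part commuting with
$h$, namely $\mathfrak{sl}(m)$ or $\mathfrak{sp}(2j)$. So $F^{\g^e}\ne0$
whenever the top eigenspace of $h$ on a representation $F$ is a line. For
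$SU(pm)$ this holds with $F=\bigwedge^m\C^{pm}$. For $\Spin(N)$ it holds
with $F$ the spin or a half-spin representation, because $h$ has no zero
coordinate if $N$ is odd and at most one if $N$ is even. Hence $F^*$ occurs
in $\A$. By Kostant's theorem on the infinitesimal characters of a tensor
product with a finite-dimensional module (see \cite{BG}),
\begin{equation}\label{eq:shift}
\gamma+\nu\in W\gamma\quad\text{for some weight $\nu$ of $F$.}
\end{equation}

For $SU(pm)$, the coordinates of $\gamma$ form $p$ strings
$\{c_i,c_i+1,\dots,c_i+m-1\}$. The weight $\nu$ has $m$ entries $1-1/p$, and
its other entries are $-1/p$. By \eqref{eq:shift} the strings lie in $p$
different classes modulo $\Z$, and we may index them by $\Z/p$ so that
adding $\nu$ carries string $i$ onto string $i+1$. If $a_i$ entries of
string $i$ are raised by $1-1/p$, then $a_i/m=c_{i+1}-c_i+1/p$ is an
integer. Since $\sum a_i=m$, only one $a_i$ is nonzero. So the $c_i$ form a
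progression with difference $1/p$, and $\gamma=\rho/p$.

For $\Spin(N)$, \eqref{eq:shift} gives a permutation of the multiset
$\{\pm\gamma_i\}$ that moves every element by $\pm\frac12$. This multiset
consists of two strings $\pm t+\{\frac{1-k}2,\frac{3-k}2,\dots,\frac{k-1}2\}$
and a part coming from $\gamma(\OO')$. The latter is divided equally between
$\Z$ and $\frac12+\Z$. So the classes of the two strings modulo $\Z$ differ
by $\frac12$; that is, $t\in\frac14+\frac12\Z$, and we may take $t>0$. The
element $t+\frac{k-1}2$ must move into the other string, so
$2t\le\frac12$. Thus $t=\frac14$, and the two strings together are
$\{\pm\frac14,\pm\frac34,\dots,\pm\frac{2k-1}4\}$. This gives the listed
$\lambda$ up to the signs of its coordinates. The signs matter only for
$(2^{2j})$, where an outer automorphism exchanges both the two orbits and
the two choices of $\lambda$.
\end{proof}

\begin{rem}
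Through $Sp(2)=\Spin(3)=SU(2)$, $\Spin(4)=SU(2)^2$ and $\Spin(6)=SU(4)$, the
first row of Table 2 also covers the cases $m=1$ and $j=0$ of the other
rows. We use this below without comment.
\end{rem}

\section{The classical groups}

\begin{thm}\label{thm:su}
In $SU(n)$, the vector $\rho/p$ is realized by an element of Levi type. If
$p\nmid n$, it can be taken semisimple with centralizer
$S\bigl(\prod_{0\le i<p}GL(\lceil\frac{n-i}p\rceil)\bigr)$. If $p\mid n$, it
can be taken unipotent with all Jordan blocks of size $p$.
\end{thm}

\begin{proof}
The second case is in Theorem \ref{thm:basic}. In the first, an element of
$W[\rho/p]$ shifts all coordinates of $\rho/p$ by the same amount modulo
$\Z$. Modulo $\Z$ these coordinates wind around a cycle of $p$ points. The
points of largest multiplicity form a proper arc, which has no rotational
symmetry, so the shift is zero. Thus $W[\rho/p]$ preserves each congruence
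class of coordinates. Each class is a progression with difference $1$, and
Lemma \ref{lem:red}(a) applies with all $x_i=1$.
\end{proof}

For the other classical groups we treat five families of vectors. The
unprimed ones are $\rho/p$; the primed ones are needed for disconnected
groups.
\[
\begin{array}{lll}
(C)&Sp(2n)&\lambda=(1,2,\dots,n)/p\\
(C')&Sp(2n)&\lambda=(1,3,\dots,2n-1)/2p\\
(B)&\Spin(2n+1)&\lambda=(1,3,\dots,2n-1)/2p\\
(B')&\Spin(2n+1)&\lambda=(1,2,\dots,n)/p,\quad p\text{ even}\\
(D)&\Spin(2n)&\lambda=(0,1,\dots,n-1)/p
\end{array}
\]

\begin{thm}\label{thm:bcd}
Each of these vectors is realized. In the families $(C')$ and $(B')$ it is
realized by an element of Levi type.
\end{thm}

\begin{proof}
Apart from the multiplicity of $0$, the multiset $S=\{\pm\lambda_i\}$ is a
progression with difference $1/p$. Put $d=1$ if $\lambda-w\lambda\in\Z^n$
for all $w\in W[\lambda]$, and $d=2$ otherwise. If $d=2$, then $G$ is a spin
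group and $S$ is invariant modulo $\Z$ under adding $\frac12$; in particular
$p$ is even.

In either case $W[\lambda]$ preserves each class of $S$ modulo $\frac1d\Z$.
It therefore lies in the Weyl group of a Levi subgroup with one unitary
factor for each pair of distinct opposite classes, and one factor of the
same type as $G$ carrying the $m$ coordinates with $2d\lambda_i\in\Z$. On
each special unitary factor $\lambda$ restricts to $\rho/d$, and Theorem
\ref{thm:su} applies. On the last factor $\lambda$ restricts to the vector
of the same family with $(n,p)$ replaced by $(m,q)$, where $q=\gcd(p,2d)$.
In the families $(B)$ and $(C')$ we have $m=0$ if $q=2d$. By Lemma
\ref{lem:red}(a), it remains to realize this last vector, which we again
call $\lambda$.

If $q=1$, then $\lambda=\rho$, except in $(C')$, which is in Table 1.

Let $q=2$. The families $(B')$ and $(D)$ are in Table 1, and $(B)$ with $m$
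odd is in Table 2. In $(C)$, the group $W[\lambda]$ is the Weyl group of
$Sp(2\lfloor m/2\rfloor)\times Sp(2\lceil m/2\rceil)$. On these factors
$\lambda$ restricts to $\rho$ and to the first vector of Table 1, so Lemma
\ref{lem:red}(b) applies. In $(B)$ with $m$ even, choose signs $\eta_i$ with
$\eta_i\lambda_i\equiv\frac14\pmod\Z$. Up to an overall sign, an element of
$W[\lambda]$ permutes the signed coordinate vectors $\eta_ie_i$, so it
changes an even number of signs. Lemma \ref{lem:red}(b) then applies with
$M=\Spin(2m)$ and the orbit $(2^m)$ of Table 2.

Let $q=4$. Then $d=2$, so $\lambda$ has as many coordinates in $\Z$ as in
$\frac12+\Z$. In $(B')$ this forces $m\equiv0,1\pmod4$, and in $(D)$ it
forces $m\equiv0,3\pmod4$. All these cases are in Table 2, except $(D)$ with
$m=4j$. There $W[\lambda]$ preserves the two blocks
$\frac12(0,1,\dots,2j-1)$ and $\frac14(1,3,\dots,4j-1)$. As before, it
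changes an even number of signs in the second block, and hence also in the
first. Lemma \ref{lem:red}(b) applies with $M$ of type $D_{2j}+D_{2j}$,
using Table 1 for the first factor and Table 2 for the second.

Part (b) of the lemma was not used for $(C')$ or $(B')$, which proves the
last claim.
\end{proof}

\section{Connected compact Lie groups}

\begin{lem}\label{lem:exc}
In a simply connected exceptional group, $\rho/p$ is realized for every $p$.
Unless $(G,p)$ occurs in Table 1 (with $\lambda=\rho/p$) or in Table 3, it
is realized by a semisimple element whose centralizer is a Levi subgroup.
\end{lem}

\begin{proof}
If $p$ exceeds the Coxeter number, then $W[\rho/p]$ is trivial
\cite[Section 4]{Rains03}, and we take $M=T$ in Lemma \ref{lem:red}(a).
Otherwise, row $p$ of the table for $G$ in \cite[Section 5]{Rains03}
describes a conjugate $\lambda$ of $\rho/p$. The unbarred nodes of the
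extended diagram are the simple coroots of $\Phi_\lambda$, their entries are
the values of $\lambda$, and $\Omega_\lambda\ne0$ exactly in the starred
rows. Recall that deleting nodes from an extended diagram leaves a Levi
subsystem when the marks of the deleted nodes have greatest common divisor
$1$.

Outside the cases of our Tables 1 and 3, the row has no star, its unbarred
entries are all $1$, and the marks of its barred nodes have greatest common
divisor $1$. So Lemma \ref{lem:red}(a) applies with all $x_i=1$. The cases
of Table 1 are covered by Theorem \ref{thm:basic}. We now verify Table 3,
using the inclusion $W[\rho/p]\subset W[\rho/q]$ for $q\mid p$. In each
case, Lemma \ref{lem:red} and the results above then finish the proof.

{\it $F_4$, $p=2$.} In the usual coordinates, $\rho=\frac12(11,5,3,1)$ is
taken by a simple reflection to $(5,3,2,1)$. For $\lambda=\frac12(5,3,2,1)$,
no coroot $(\pm1,\pm1,\pm1,\pm1)$ is integral. So $W[\lambda]=W_\lambda$
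lies in the Weyl group of $\Spin(9)$, which is the centralizer of an
involution, and $\lambda$ is in Table 1.

{\it $E_6$, $p=6,12$.} By row $2$, $W[\rho/2]$ has type $A_5+A_1$, and
$\rho/2$ restricts to $\rho$ and $2\rho$. If $w$ involves the reflection of
$A_1$, then $\lambda-w\lambda$ has the nonintegral value $8/p$ on its
coroot. So $W[\lambda]$ lies in the Weyl group of the Levi subsystem $A_5$.

{\it $E_6$, $p=9$.} Since $3\Lambda\subset Q$, we have
$W[\rho/9]\subset W_{\rho/3}$, which has type $3A_2$. By row $3$, $\lambda$
restricts to $\rho/3$ on two factors, and has values $(\frac13,\frac23)$ on
the simple coroots of the third. In the third factor, the only nontrivial
$w$ with $\lambda-w\lambda$ integral is the reflection in the coroot of
value $1$. This leaves a subsystem $2A_2+A_1$, conjugate to one obtained by
deleting nodes of marks $1$ and $3$.

{\it $E_7$, $p=6$.} By row $3$, $W[\rho/3]$ has type $A_5+A_2$. The vector
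$\lambda$ restricts to $\rho/2$ on $A_5$ and has values $(1,\frac12)$ on
$A_2$. Again only the reflection in the coroot of value $1$ survives in
$A_2$. This leaves $A_5+A_1$, with deleted marks $1$ and $3$.

{\it $E_7$, $p=10,14,18$.} By rows $5$, $7$ and $9$, the group $W[2\rho/p]$
is the Weyl group of a Levi subgroup on whose factors $2\rho/p$ restricts to
$\rho$.

{\it $E_8$, $p=8$.} By row $2$, $\Phi_{\rho/2}$ has type $D_8$, and in its
coordinates $\rho/2=(0,1,\dots,6,8)$. Divide by $4$. The five even
coordinates give $\rho/2$ for $D_5$, and the three odd ones give, after a
change of sign, $(\frac54,\frac14,-\frac34)$. So $W[\lambda]=W_\lambda$ lies
in the Weyl group of $D_5+A_2$. This subsystem is conjugate to one obtained
by deleting nodes of marks $2$ and $3$.
\end{proof}

\begin{thm}\label{thm:conn}
For every connected compact Lie group $G$ and every $p\ge1$, there is an
$x\in G_\C$ such that $\int_G\chi_V(zg^p)\,dg=\dim V^{\g^x}$ for every
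representation $V$.
\end{thm}

\begin{proof}
The statement passes to products and to quotients by finite central
subgroups, and it is trivial for tori. So we may take $G$ simple and simply
connected. Then it follows from Lemma \ref{lem:sum}, Theorems \ref{thm:su}
and \ref{thm:bcd}, and Lemma \ref{lem:exc}.
\end{proof}

\begin{rem}
The element $x$ is not unique. For $U(n)$, Lemma \ref{lem:red}(a) applies
directly for every $p$, and gives \eqref{eq:rains}.
\end{rem}

\section{Disconnected groups}

Let $K$ be a connected compact Lie group, and let $\theta$ generate an
infinite cyclic group acting on $K$ through a pinned automorphism of finite
order. We call $(K,\theta,p)$ {\it good} if there are an automorphism
$\sigma$ of $\fk$ and an element $y\in K_\C\theta^p$ normalizing
$\fk^\sigma$ such that
\[
\int_K\chi_V((k\theta)^p)\,dk=\tr\bigl(y\mid V^{\fk^\sigma}\bigr)
\]
for all representations $V$ of $K\rtimes\langle\theta^p\rangle$. It is enough
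to test those $V$ that are irreducible under $K$, since on any other
irreducible $V$ both sides vanish. Rescaling the action of $\theta^p$ on $V$
rescales both sides equally.

Let $S=(T^\theta)^\circ$, and for $w\in W^\theta$ let $\sgn_\theta(w)$ be
its determinant on the Lie algebra of $S$. By the twisted Weyl integration
formula \cite{Rains97,Wendt}, $k\theta$ is distributed up to conjugacy like
$t\theta$, where $t\in S$ has density
$|W^\theta|^{-1}\bigl|\sum_{w\in W^\theta}\sgn_\theta(w)e^{w\rho}\bigr|^2$.
As in Lemma \ref{lem:sum}, it follows that
\begin{equation}\label{eq:tw}
\int_K\chi_V((k\theta)^p)\,dk
=\sum_{w\in W^\theta}\sgn_\theta(w)
\tr\bigl(\theta^p\mid V_{[\lambda-w\lambda]}\bigr),\qquad\lambda=\rho/p,
\end{equation}
where $V_{[\mu]}$ denotes a weight space for $S$.

In the next two lemmas, $K$ is simple and simply connected, and $\theta$
acts with order $r\in\{2,3\}$.

\begin{lem}\label{lem:div}
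If $r\mid p$, then $(K,\theta,p)$ is good.
\end{lem}

\begin{proof}
We may let $\theta^p$ act trivially on $V$. The group $K^\theta$ is
connected, with maximal torus $S$ and Weyl group $W^\theta$. Suppose that
$\lambda|_S$ is realized in $K^\theta$ by an element of Levi type, with
centralizer $\fl^u$. Let $z'$ be the element $z$ of $K^\theta$. Applying
Lemma \ref{lem:sum} to each eigenspace of $z'$, we see that \eqref{eq:tw}
equals $\tr(z'\mid V^{\fl^u})$. Moreover $\fl^u$ is the fixed algebra in
$\fk$ of $\theta\Ad(tu)$, where $t$ is a topological generator of the
connected center of $L$. So such a realization suffices.

For $K=SU(2n)$ we have $K^\theta=Sp(2n)$, and $\lambda|_S$ is the vector
$(C')$ with $p/2$ in place of $p$. For $K=\Spin(2n+2)$ and $r=2$ we have
$K^\theta=\Spin(2n+1)$, and $\lambda|_S$ is the vector $(B')$. Theorem
\ref{thm:bcd} covers both.

For $E_6$, and for $\Spin(8)$ with $r=3$, the group $K^\theta$ is $F_4$ or
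$G_2$, and $\rho|_S$ is the vector $\rho'$ of Section \ref{sec:tables}. Its
value on $\beta^\vee$ is the height of $\beta$ if $\beta$ is long, and $r$
times the height if $\beta$ is short. The heights of the positive roots are
as follows:
\[
\begin{array}{lll}
&\text{long}&\text{short}\\
F_4&1,1,2,3,4,5,5,6,7,9,10,11\quad&1,1,2,2,3,3,4,4,5,6,7,8\\
G_2&1,4,5&1,2,3
\end{array}
\]
The cases $p=2,4$ for $F_4$ and $p=3$ for $G_2$ are in Table 1. For $F_4$
and $p=6,8,10$, the integral root system has type $\tilde A_2+A_1$,
$\tilde A_2$, $\tilde A_1+A_1$ respectively, and in all other cases it has
rank at most $1$. These are Levi subsystems, and $\lambda$ has value $1$ on
their simple coroots. So Lemma \ref{lem:red}(a) applies with all $x_i=1$.

For $K=SU(2n+1)$ we argue directly. Here $S$ has character lattice $\Z^n$,
the group $W^\theta$ consists of the signed permutations, and
$\lambda|_S=\frac2p(1,\dots,n)$. Sort the numbers $\pm\lambda_i$ by their
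classes modulo $\Z$, as in \cite[Theorem 1.5]{Rains03}. We obtain the blocks
$(1,\dots,a)$ and $(\frac12,\dots,b-\frac12)$, and pairs of opposite
progressions with difference $1$ and lengths $k_i$. So \eqref{eq:tw} is
Weyl's formula for $\dim V^H$, where
\[
H=Sp(2a)\times SO(2b+1)\times\prod_iU(k_i)\subset SU(2n+1)
\]
and $U(k_i)$ acts by its standard representation plus the dual. Take the
direct sum of an alternating form on $\C^{2a}$, a symmetric form on
$\C^{2b+1}$, and the forms
$\left(\begin{smallmatrix}0&I\\c_iI&0\end{smallmatrix}\right)$ on $\C^{2k_i}$
with generic $c_i$, all nondegenerate. If $B$ is its matrix, then $\h$ is
the fixed algebra of $X\mapsto-B^{-1}X^{\mathsf T}B$.
\end{proof}

\begin{lem}\label{lem:coprime}
If $r\nmid p$, then $(K,\theta,p)$ is good.
\end{lem}

\begin{proof}
Put $\psi=\theta^p$; it also acts as a pinned automorphism of order $r$.
Only $\theta$-fixed weights contribute to its trace, so we may replace
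$V_{[\lambda-w\lambda]}$ by $V_{\lambda-w\lambda}$ in \eqref{eq:tw}. If
$w\in W^\theta\cap W[\lambda]$, the class of $\lambda-w\lambda$ in
$\Lambda/Q$ is fixed by $\theta$ and killed by $p$. Since
$(\Lambda/Q)^\theta$ has order $1$ or $r$, this class is zero. Hence the
integral equals
\begin{equation}\label{eq:tw2}
\sum_{w\in W_\lambda^\theta}\sgn_\theta(w)\tr(\psi\mid V_{\lambda-w\lambda}).
\end{equation}

Suppose first that $(K,r,p)$ is neither $(\Spin(8),3,2)$ nor $(E_6,2,3)$.
Then $\Phi_\lambda$ is the root system of a Levi subgroup $M$, and $\lambda$
restricts to its Weyl vector. For $r=2$, this follows by sorting coordinates
as in Section 3, or from the $E_6$ table of \cite{Rains03}. For $r=3$ and
$p\ge4$, there is at most one positive integral root, and it has height $p$.
Now $\psi$ acts trivially on the root space of each root that it fixes,
except in $SU(2n+1)$. There the fixed roots have even height, while the
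simple roots of $M$ have the odd height $p$. So $\psi$ is pinned on $M$. By
\eqref{eq:tw} for $(M,\psi,1)$, the sum \eqref{eq:tw2} equals
$\tr(\psi\mid V^\fm)$, as required.

In the two remaining cases, let $\OO$ be the orbit of Table 1 for $\lambda$,
and let $I$ be the maximal ideal of infinitesimal character $\lambda$. Both
are $\psi$-stable. Choose $e\in\OO$ and $y\in K_\C\psi$ fixing $e$. The
central character of $V$ is $\psi$-fixed, hence trivial, so \eqref{eq:frob}
gives
\[
\tr(y\mid V^{\fk^e})=\tr\bigl(\psi\mid(V\otimes\C[\OO])^K\bigr).
\]
By the uniqueness statements in (Q1) and (Q2), $\psi$ lifts to a filtered
automorphism of the quantization $\A_1$ of $\C[\OO]$, compatible with its
action on $U(\fk)$. The natural maps from $U(\fk)/I$ to $\A_1$ and to
$\mathcal L(L(\lambda))$ are isomorphisms, since all three bimodules are
simple. Therefore
\begin{equation}\label{eq:tw3}
\tr(y\mid V^{\fk^e})
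=\tr\bigl(\psi\mid\Hom_\fk(M(\lambda),V\otimes L(\lambda))\bigr).
\end{equation}
Here, for $\psi$-fixed $\mu$, we let $\psi$ act on $M(\mu)$ and $L(\mu)$
fixing the highest weight vector.

For a $\psi$-equivariant module $E$ in the BGG category, put
$\ch_\psi E=\sum_{\psi\nu=\nu}\tr(\psi\mid E_\nu)e^\nu$. An equivariant
composition series shows that this is a finite linear combination of the
series $m(\mu)=\ch_\psi M(\mu)=e^\mu m(0)$. By (B1), the coefficient of
$m(\lambda)$ is the trace of $\psi$ on $\Hom_\fk(M(\lambda),E)$. Write
\[
\ch_\psi L(\lambda)=\sum_{w\in W_\lambda^\theta}c_w\,m(w\lambda),\qquad c_1=1.
\]
Then \eqref{eq:tw3} equals $\sum_wc_w\tr(\psi\mid V_{\lambda-w\lambda})$,
and it remains to show that $c_w=\sgn_\theta(w)$. We use Jantzen's
translation argument, keeping track of $\psi$.

Let $J$ be a $\psi$-orbit of simple roots of $\Phi_\lambda$. Its elements
are orthogonal; let $s_J$ be the product of their reflections. The $s_J$
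generate $W_\lambda^\theta$, and $\sgn_\theta(s_J)=-1$. Since $J$ is
$W^\theta$-conjugate to an orbit of simple roots of $\Phi$, some element of
$\Lambda^\theta$ has value $1$ on the coroots of $J$. Subtract a multiple of
it from $\lambda$, and add a large, suitably divisible multiple of the sum
of the fundamental weights of $\Phi_\lambda$ outside $J$. We obtain a
$\psi$-fixed $\mu\in\lambda+\Lambda$ that vanishes on the coroots of $J$ and
is positive on the other simple coroots of $\Phi_\lambda$.

Let $F$ be the irreducible representation with extreme weight $\mu-\lambda$,
and let $\psi$ act on $F$ fixing that weight space. It then fixes the weight
spaces $F_{w(\mu-\lambda)}$ for all $w\in W^\theta$, because these $w$ have
representatives in $K^\theta$. The translation functor from $\lambda$ to
$\mu$, defined by tensoring with $F$, kills $L(\lambda)$ and takes
$M(w\lambda)$ to $M(w\mu)$ \cite[Chapter 2]{Jan1}. For
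$w\in W_\lambda^\theta$ it thus takes $m(w\lambda)$ to $m(w\mu)$, and we get
$\sum_wc_w\,m(w\mu)=0$. The stabilizer of $\mu$ in $W_\lambda^\theta$ is
$\{1,s_J\}$, so $c_{ws_J}=-c_w$.
\end{proof}

\begin{thm}\label{thm:all}
Let $C$ be a connected component of a compact Lie group $G$, and let
$p\ge1$. There are an automorphism $\sigma$ of $\g$ and an element
$y\in G_\C$ normalizing $\g^\sigma$ such that
$\int_C\chi_V(g^p)\,dg=\tr(y\mid V^{\g^\sigma})$ for every representation
$V$ of $G$.
\end{thm}

\begin{proof}
Some element of $C$ acts on $G^\circ$ by a pinned automorphism of finite
order. Let $K\to G^\circ$ be the finite cover by the product of the
connected center and the simply connected cover of the derived group, and
let $\theta$ act on $K$ by the lifted automorphism. It suffices to show that
$(K,\theta,p)$ is good. Goodness passes to products, so we may assume that
$K$ is a torus or that $\theta$ permutes its simple factors transitively.

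If $K$ is a torus, then
$(k\theta)^p=k\,\theta(k)\cdots\theta^{p-1}(k)\,\theta^p$ is uniform on
$H\theta^p$ for a $\theta$-stable subtorus $H$. Take $y=\theta^p$, and for
$\sigma$ any linear automorphism with fixed space $\h$.

Otherwise $K=K_0\times\theta K_0\times\dots\times\theta^{n-1}K_0$ with $K_0$
simple. Put $\theta_0=\theta^n$, $d=\gcd(n,p)$ and $\psi=\theta^p$. By
Theorem \ref{thm:conn} (applied to each eigenspace of $z$) and Lemmas
\ref{lem:div} and \ref{lem:coprime}, the triple $(K_0,\theta_0,p/d)$ is
good. Let $\sigma_0$ and $y_0=b\,\theta_0^{p/d}$ be the corresponding data,
and let $\h_0$ be the fixed algebra of $\sigma_0$. Let $D$ be the product of
the first $d$ factors, and $\Delta:K_0\to D$ the diagonal map. Then
$K=\prod_{0\le i<n/d}\psi^iD$. Put
\[
\h=\bigoplus_{0\le i<n/d}\psi^i\Delta(\h_0),\qquad y=\Delta(b)\psi.
\]
The element $y$ normalizes $\h$. Also, $\h$ is the fixed algebra of the
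automorphism that acts on each $\psi^iD$ as a cyclic shift twisted by
$\sigma_0$.

If $V$ is irreducible under $K$, then $V=E^{\otimes n/d}$ for a
representation $E$ of $D\rtimes\langle\psi^{n/d}\rangle$, with $\psi$
permuting the factors cyclically. The trace on $V$ of an element
$a\in K\psi$ is the trace on $E$ of the $D$-component of $a^{n/d}$. Now
$k\theta$ is conjugate to $k_0\theta$ with $k_0$ uniform in $K_0$, and
$(k_0\theta)^n=(k_0,\dots,k_0)\theta_0$. Letting $K_0$ act on $E$ through
$\Delta$, we obtain
\[
\int_K\chi_V((k\theta)^p)\,dk
=\int_{K_0}\chi_E\bigl((k_0\theta_0)^{p/d}\bigr)\,dk_0
=\tr(y_0\mid E^{\h_0}).
\]
The same rule for traces, applied to $V^\h=(E^{\h_0})^{\otimes n/d}$, shows
that this is $\tr(y\mid V^\h)$.
\end{proof}

\section{Sharpness results}

For a closed subgroup $K$ of $G$, write $G^p\sim K$ if the $p$th power of a
uniform element of $G$ and a uniform element of $K$ induce the same
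distribution on the conjugacy classes of $G$.

\begin{thm}\label{thm:sharp}
Let $G$ be simple and simply connected. Then $G^p\sim K$ for a Levi subgroup
$K$, except in the following cases, where $G^p\sim K$ holds for no closed
subgroup $K$:
\[
\begin{array}{ll@{\qquad}ll}
SU(n):&1<p\mid n&G_2:&p=2\\
Sp(2n):&p\text{ even},\ p\le2n&F_4:&p=2,3\\
\Spin(2n+1):&p\text{ even},\ p\mid2n&E_6:&p=2,3,6,9,12\\
\Spin(2n):&p\text{ even},\ p\le2n-2&E_7:&p=2,3,6,10,14,18\\
&&E_8:&p=2,3,4,5,8
\end{array}
\]
\end{thm}

\begin{proof}
For $\Spin(2n+1)$, the arc argument of Theorem \ref{thm:su} shows that $d=2$
in the proof of Theorem \ref{thm:bcd} exactly when $p$ is even and divides
$2n$. With this noted, the constructions of Sections 3 and 4 give a Levi
subalgebra $\g^x$ in every unlisted case. The corresponding subgroup $K$
contains $z$, so $G^p\sim K$.

Conversely, suppose that $G^p\sim K$. Every element of a given component of
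$K$ is conjugate into a coset $Sk$, where $S\subset K$ is a torus
centralized by $k$. The distribution of $G^p$ has a density on $T/W$, so $S$
must be a maximal torus of $G$, and then $k\in S$. Thus $K$ is connected,
and we may assume that it contains $T$. With $\lambda=\rho/p$, Lemma
\ref{lem:sum} gives
\begin{equation}\label{eq:test}
\sum_{w\in W(K)}\sgn(w)f(\rho_K-w\rho_K)
=\sum_{w\in W[\lambda]}\epsilon(w)f(\lambda-w\lambda)
\end{equation}
for $f(\mu)=\dim V_\mu$, and hence for every $W$-invariant function $f$ on
$\Lambda$.

Suppose that $\Omega_\lambda\ne0$, and choose $c\ne1$ in $W[\lambda]$
preserving $\Phi_\lambda^+$. On the coset $W_\lambda c$, the length of
$\lambda-w\lambda$ is least only at $w=c$. If $f$ is the indicator function
of $W(\lambda-c\lambda)$, then \eqref{eq:test} reads $0=1$. This excludes
the starred exceptional cases and the listed cases of $SU(n)$ and
$\Spin(2n+1)$. It also excludes those of $Sp(2n)$ and $\Spin(2n)$, where
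negating the coordinate $\frac12$ (together with $0$ for $\Spin(2n)$) gives
a nonzero element of $\Omega_\lambda$.

Ten cases remain, all with $W[\lambda]=W_\lambda$. For
$f(\mu)=e^{s|\mu|^2}$, the right side of \eqref{eq:test} vanishes at $s=0$
to order exactly $|\Phi_\lambda^+|$, since $\lambda$ is regular; the left
side behaves likewise. So $K$ has $|\Phi_\lambda|$ roots. Next,
$\lambda-w\lambda$ equals a root $\beta$ exactly when $w=s_\beta$ and
$\langle\lambda,\beta^\vee\rangle=1$. Take for $f$ the indicator function of
the roots of one length. We find that the number of simple roots of $K$ of
that length is the number of such $\beta$ of that length. The tables of
\cite{Rains03} then prescribe the root system of $K$ as follows:
\[
\begin{array}{l|c|cc|c|c|ccccc}
G&G_2&\multicolumn{2}{c|}{F_4}&E_6&E_7&\multicolumn{5}{c}{E_8}\\
p&2&2&3&2&3&2&3&4&5&8\\ \hline
\text{rank}&1&3&3&5&6&7&7&7&7&6\\
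\text{roots}&4&20&12&32&36&112&72&52&40&22
\end{array}
\]
No reduced root system fits either of the first two columns. Only $A_3$ fits
the third, but there both root lengths must occur. No simply laced root
system fits any of the other columns.
\end{proof}

\section{Tables}\label{sec:tables}

Orbits are labelled by their Jordan blocks or their Bala--Carter names, and
$j\ge1$ throughout. For $F_4$ and $G_2$, the vector $\rho'$ has value $1$ on
the coroot of each long simple root, and value $2$, respectively $3$, on the
coroot of each short simple root.

\begin{center}
Table 1. Rigid orbits.\\[4pt]
$\renewcommand{\arraystretch}{1.2}
\begin{array}{lllc}
G&\lambda&\OO&|\pi_1(\OO)|\\ \hline
Sp(2m),\ m\ge2&\frac12(1,3,\dots,2m-1)&(2,1^{2m-2})&2\\
\Spin(4j+1)&\frac12(1,2,\dots,2j)&(2^{2j},1)&2\\
\Spin(4j+3)&\frac12(1,2,\dots,2j+1)&(2^{2j},1^3)&1\\
\Spin(4j+4)&\rho/2&(3,2^{2j},1)&4\\
\Spin(4j+6)&\rho/2&(3,2^{2j},1^3)&2\\
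\Spin(9)&\frac12(1,2,3,5)&(2^2,1^5)&1\\
G_2&\rho/2&\tilde A_1&1\\
G_2&\rho'/3&A_1&1\\
F_4&\rho/3&\tilde A_2+A_1&1\\
F_4&\rho'/2&A_1&1\\
F_4&\rho'/4&A_2+\tilde A_1&1\\
E_6&\rho/2&3A_1&1\\
E_6&\rho/3&2A_2+A_1&3\\
E_7&\rho/2&4A_1&2\\
E_7&\rho/3&2A_2+A_1&1\\
E_8&\rho/2&4A_1&1\\
E_8&\rho/3&2A_2+2A_1&1\\
E_8&\rho/4&2A_3&1\\
E_8&\rho/5&A_4+A_3&1
\end{array}$
\end{center}

\begin{center}
Table 2. Induced orbits.\\[4pt]
$\renewcommand{\arraystretch}{1.2}
\begin{array}{lllcll}
G&\lambda&\OO&|\pi_1(\OO)|&k&\OO'\\ \hline
SU(pm)&\rho/p&(p^m)&p&&\\
\Spin(4j+3)&\rho/2&(3,2^{2j})&2&2j+1&(1)\\
\Spin(4j)&\frac14(\pm1,3,\dots,4j-1)&(2^{2j})&2&2j&\emptyset\\
\Spin(8j+1)&\frac14(1,2,\dots,4j)&(4^{2j},1)&2&2j&(2^{2j},1)\\
\Spin(8j+3)&\frac14(1,2,\dots,4j+1)&(4^{2j},3)&2&2j+1&(2^{2j},1)\\
\Spin(8j+6)&\rho/4&(5,4^{2j},1)&4&2j+1&(3,2^{2j},1)
\end{array}$
\end{center}

\begin{center}
Table 3. Reductions for the exceptional groups.\\
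The subgroup $M$ is a Levi subgroup except in the first row.\\[4pt]
$\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
G&p&M&\text{restrictions of }\rho/p\\ \hline
F_4&2&B_4&\frac12(1,2,3,5)\\
E_6&6&A_5&\rho/3\\
E_6&9&2A_2+A_1&\rho/3,\ \rho/3,\ \rho\\
E_6&12&A_5&\rho/6\\
E_7&6&A_5+A_1&\rho/2,\ \rho\\
E_7&10&A_3+A_2+A_1&\rho/2\text{ on each factor}\\
E_7&14&A_2+3A_1&\rho/2\text{ on each factor}\\
E_7&18&4A_1&\rho/2\text{ on each factor}\\
E_8&8&D_5+A_2&\rho/2,\ \rho
\end{array}$
\end{center}

\end{document}
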